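\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathbb M}
\newcommand{\Ho}{\mathcal H}
\newcommand{\V}{\mathcal V}
\newcommand{\ve}{\varepsilon}
\newcommand{\Ric}{\mathfrak{Ric}_{\mathcal H}}
\newcommand{\Tr}{\mathbf{Tr}_{\mathcal H}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Dom}{\operatorname{Dom}}

\title{Weitzenb\"ock formulas on totally geodesic Riemannian foliations by variation of horizontal geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the transverse Weitzenb\"ock formulas and Bochner inequalities of Baudoin, Kim and Wang. The horizontal Laplacian is a sum of second derivatives along horizontal geodesics. We move the starting point of these geodesics, turn their directions at a suitable rate, and exchange two partial derivatives. The generalized curvature dimension inequality follows. We also derive the gradient bound and the stochastic completeness of the horizontal heat semigroup by an $L^2$ argument, with no stochastic calculus and no semigroup on forms.
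\end{abstract}

\noindent\textbf{Keywords:} Riemannian foliation, horizontal Laplacian, Weitzenb\"ock formula, Jacobi field, curvature dimension inequality

\medskip

\noindent\textbf{MSC2020:} 53C12, 53C17, 58J35

\tableofcontents

\section{Introduction}

Much of the analysis on a Riemannian manifold with Ricci curvature bounded below rests on Bochner's identity. Baudoin and Garofalo \cite{BG} found a substitute for it in sub-Riemannian geometry, the generalized curvature dimension inequality, and deduced Li-Yau estimates and a compactness theorem from it. Baudoin, Kim and Wang \cite{BKW} brought this theory to Riemannian foliations with totally geodesic leaves. Their main theorem, which extends \cite{B}, gives a family of operators $\square_\ve$ on one-forms which satisfy $dL=\square_\ve d$, where $L$ is the horizontal Laplacian, together with a Bochner inequality for the canonical variation $g_\ve$ of the metric.

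\medskip

The present paper proves this theorem, in full, from the identity
\[
\partial_t\partial_s^2=\partial_s^2\partial_t .
\]
The value $Lf(x)$ is the sum of the second derivatives of $f$ along $n$ orthonormal horizontal geodesics issued from $x$. When $x$ moves, these geodesics may be rotated without changing the sum. One rate of rotation removes the first order term from Leibniz's rule, and what remains is the Weitzenb\"ock formula.

\medskip

Let us compare with the existing proofs. The one in \cite{BKW} constructs an adapted frame and computes commutators with its structure functions. The shortest one we know has two stages. The first is a general Weitzenb\"ock formula for adjoint connections, due to Elworthy, Le Jan and Li \cite{EJL} and proved concisely by Grong and Thalmaier \cite[Section 3.1]{GT}. The second identifies its potential, by computing the curvature of an auxiliary connection $\hat\nabla^\ve$ and taking a trace; see \cite[Section 2.3]{BGKT} and \cite[Lemma 5.6]{BFG}. Baudoin and Grong \cite{BGr} obtain $dL=\square_\ve d$ from a factorization of Hodge type, and the computation then lies in the factorization. Scalar Bochner formulas in more general settings are derived by tensor calculus in \cite{GT1} and, recently, by Baudoin and Yang \cite{BY}. We make two simplifications.
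\begin{itemize}
\item The two stages are replaced by one differentiation of a Jacobi field, at a point where its first derivative vanishes (Lemma \ref{variation}). It produces the three tensors in $\square_\ve$ directly. Covariant derivatives of $df$ are never commuted, and no curvature is needed except that of the Bott connection.
\item The gradient bound and the stochastic completeness, which are needed to apply \cite{BG}, are proved in \cite{BKW} with a Feynman-Kac formula on one-forms and the commutation of $L$ with the Laplace-Beltrami operator. We use energy estimates for functions only. The Yang-Mills condition is not needed for them; it was first removed in \cite{GT}, by probabilistic methods.
\end{itemize}

Several ingredients are borrowed. The connection $\nabla^\ve$ comes from \cite{B,BKW}. Our rotating frame is, to first order, parallel for its adjoint $\hat\nabla^\ve$ in the sense of Driver \cite{Driver}. Similar frames are used in \cite{BGKT} to estimate index forms, and it is observed there that the second variation involves the same tensors as the Weitzenb\"ock formula. Reading Ricci curvature from geodesics with nearby starting points and matched directions is the idea behind Riemannian couplings \cite{Kendall,Ollivier}. The analytic tools are credited where they are used.

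\medskip

Section 2 fixes the notation and proves the few facts we need about the Bott connection. Section 3 contains the main theorem, \cite[Theorem 3.1]{BKW}. Sections 4 and 5 prove the two results drawn from it, Theorems 4.2 and 5.1 of \cite{BKW}. Statement numbers refer to the arXiv versions of the cited papers.

\section{Preliminaries}

Throughout, $\M$ is a connected manifold of dimension $n+m$, foliated by $m$-dimensional leaves, and $g=\langle\cdot,\cdot\rangle$ is a bundle-like metric for which the leaves are totally geodesic. Thus the leaves are locally the fibers of a Riemannian submersion. We write $\V$ for the tangent bundle of the leaves, $\Ho=\V^\perp$, and $\mu$ for the volume measure of $g$. The letters $X_1,\dots,X_n$ and $Z_1,\dots,Z_m$ stand for arbitrary local orthonormal frames of $\Ho$ and $\V$. Vectors and one-forms are identified through $g$. The canonical variation $g_\ve=g_\Ho\oplus\frac1\ve g_\V$, $\ve>0$, gives one-forms the norm
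\[
\|\eta\|_\ve^2=\|\eta\|_\Ho^2+\ve\|\eta\|_\V^2 .
\]

Let $\nabla^R$ be the Levi-Civita connection. For horizontal fields $X,X'$ and vertical fields $Z,Z'$, the Bott connection is defined by
\[
\nabla_XX'=\pi_\Ho\nabla^R_XX',\quad \nabla_ZX=\pi_\Ho[Z,X],\quad
\nabla_XZ=\pi_\V[X,Z],\quad \nabla_ZZ'=\pi_\V\nabla^R_ZZ' .
\]
It preserves $\Ho$ and $\V$, and its torsion is $T(A,B)=-\pi_\V[\pi_\Ho A,\pi_\Ho B]$. Its curvature is $R(A,B)=[\nabla_A,\nabla_B]-\nabla_{[A,B]}$, and $\Ric$ is the endomorphism for which $\langle\Ric A,B\rangle$ is the Ricci curvature of $\nabla$ evaluated on $\pi_\Ho A,\pi_\Ho B$. The two lemmas of this section are standard.

\begin{lemma}\label{bott}
The connection $\nabla$ is metric for every $g_\ve$. The map $\Ric$ is symmetric, and $\sum_iR(X_i,A)X_i=-\Ric A$ for every tangent vector $A$.
\end{lemma}

\begin{proof}
Let $p:U\to N$ be a local Riemannian submersion defining the foliation, and let $X,X'$ be horizontal lifts of vector fields on $N$. For vertical $Z$ the bracket $[Z,X]$ is vertical, so $\nabla_ZX=0$. By Koszul's formula, $\nabla_XX'$ is the lift of the corresponding Levi-Civita derivative on $N$. Hence on $\Ho\simeq p^*TN$, $\nabla$ is the pull-back of the Levi-Civita connection of $N$. It is therefore metric on $\Ho$ and its curvature on $\Ho$ is the pull-back of that of $N$, which gives the claims about $\Ric$. On $\V$, it is clearly metric in vertical directions. For horizontal $X$, total geodesicity gives
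\begin{equation}\label{tg}
\langle\nabla^R_ZX,Z\rangle=-\langle X,\nabla^R_ZZ\rangle=0,
\end{equation}
so that $\langle\nabla_XZ,Z\rangle=\langle\nabla_X^RZ,Z\rangle=\frac12X\|Z\|^2$.
\end{proof}

We shall use the tensors $J$, $\mathbf J^2$ and $\delta_\Ho T$ given by
\[
\langle J_AB,C\rangle=\langle A,T(B,C)\rangle,\qquad
\mathbf J^2=\sum_\ell J_{Z_\ell}^2,\qquad
\delta_\Ho T(A)=\sum_i(\nabla_{X_i}T)(X_i,A)
\]
(for the sign of the last one, see Remark \ref{sign}). The map $J_A$ is skew-symmetric, has horizontal values, vanishes on $\V$ and depends only on $\pi_\V A$. The values of $\delta_\Ho T$ are vertical, and the foliation is called Yang-Mills when $\delta_\Ho T=0$. Set
\begin{equation}\label{conn}
\nabla^\ve_AB=\nabla_AB-T(A,B)+\frac1\ve J_BA .
\end{equation}
This connection is metric for $g_\ve$, because
$g_\ve\big(T(A,B),B\big)=\frac1\ve\langle J_BA,B\rangle=g_\ve\big(\frac1\ve J_BA,B\big)$.
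On one-forms it is the connection denoted by $\nabla-\mathfrak T^\ve$ in \cite{BKW}.

\medskip

The horizontal Laplacian is $Lf=\dv\nabla_\Ho f$, where $\nabla_\Ho f$ is the horizontal part of the gradient. Let $\exp$ be the exponential map of $\nabla$. For $v\in\Ho_x$ the geodesic $s\mapsto\exp_x(sv)$ is horizontal, since $\nabla$ preserves $\Ho$. If $D$ is a connection on a vector bundle, we write $D_\Ho$ for its restriction to horizontal directions, and $D^2_{v,v}\alpha$ for the second covariant derivative at $s=0$ of a section $\alpha$ along this geodesic. For a horizontal field $X$, this means $D^2_{X,X}=D_XD_X-D_{\nabla_XX}$. On functions we write $\nabla^2_{v,v}f$.

\begin{lemma}\label{rough}
We have $Lf=\sum_i\nabla^2_{X_i,X_i}f$. For a metric connection $D$ on a Euclidean vector bundle,
\[
-D_\Ho^*D_\Ho=\sum_iD^2_{X_i,X_i},\qquad
\frac12L\|\alpha\|^2=-\langle D_\Ho^*D_\Ho\alpha,\alpha\rangle+\|D_\Ho\alpha\|^2,
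\]
where the adjoint is taken with respect to $\mu$ and $\|D_\Ho\alpha\|^2=\sum_i\|D_{X_i}\alpha\|^2$.
\end{lemma}

\begin{proof}
By \eqref{tg}, a horizontal field $W$ has divergence $\sum_i\big(X_i\langle W,X_i\rangle-\langle W,\nabla_{X_i}X_i\rangle\big)$. The choice $W=\nabla_\Ho f$ gives the first formula. The choice $W=\sum_i\langle D_{X_i}\alpha,\beta\rangle X_i$ gives
\[
\dv W=\sum_i\langle D^2_{X_i,X_i}\alpha,\beta\rangle+\langle D_\Ho\alpha,D_\Ho\beta\rangle .
\]
Integrate this with $\beta$ compactly supported to get the second formula. Take $\beta=\alpha$, so that $W=\frac12\nabla_\Ho\|\alpha\|^2$, to get the third.
\end{proof}

\section{Bochner-Weitzenb\"ock formulas from horizontal geodesics}

Fix $\ve>0$ and abbreviate $\nabla^\ve$ to $D$. The operator introduced in \cite{BKW} acts on one-forms, endowed with the metric $g_\ve$, by
\[
\square_\ve=-D_\Ho^*D_\Ho-\mathcal R_\ve,\qquad
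\mathcal R_\ve=\Ric-\frac1\ve\delta_\Ho T+\frac1\ve\mathbf J^2 .
\]
As $\Ric$ and $\mathbf J^2$ have horizontal values and $\delta_\Ho T$ has vertical values,
\begin{equation}\label{Rform}
\langle\mathcal R_\ve\eta,\eta\rangle_\ve
=\langle\Ric\eta,\eta\rangle_\Ho-\langle\delta_\Ho T(\eta),\eta\rangle_\V+\frac1\ve\langle\mathbf J^2\eta,\eta\rangle_\Ho .
\end{equation}
The following statement is local. It requires neither completeness, nor the bracket generating condition, nor the Yang-Mills condition.

\begin{theorem}[{\cite[Theorem 3.1]{BKW}}]\label{main}
For every $f\in C^\infty(\M)$,
\begin{equation}\label{W}
dLf=\square_\ve df,
\end{equation}
and the one-form $\eta=df$ satisfies
\begin{align}
\frac12L\|\eta\|_\ve^2-\langle\square_\ve\eta,\eta\rangle_\ve
&=\|D_\Ho\eta\|_\ve^2+\langle\mathcal R_\ve\eta,\eta\rangle_\ve \label{Beq}\\
&\ge\frac1n(Lf)^2-\frac14\Tr(J_\eta^2)+\langle\mathcal R_\ve\eta,\eta\rangle_\ve. \label{Bineq}
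\end{align}
\end{theorem}

In \cite{BKW} the term $Lf$ in \eqref{Bineq} is written $\Tr\nabla_\Ho^\#\eta$, the horizontal trace of the symmetrization of $\nabla_\Ho\eta$. The two agree by Lemma \ref{rough}.

The proof rests on one lemma, which is a Weitzenb\"ock formula for a single geodesic.

\begin{lemma}\label{variation}
Let $c$ be a curve in $\M$ with $c'(0)=y$, and let $e(t)$ be a horizontal vector field along $c$ such that $e(0)=v$ and $\nabla_te(0)=-\frac1\ve J_yv$. Then
\[
\frac{d}{dt}\Big|_{t=0}\nabla^2_{e(t),e(t)}f
=(D^2_{v,v}df)(y)+df\Big(R(v,y)v+\frac1\ve(\nabla_vJ)_yv+\frac1\ve J_{T(v,y)}v\Big).
\]
\end{lemma}

\begin{proof}
For $(s,t)$ near the origin, put $\gamma(s,t)=\exp_{c(t)}(se(t))$, $X=\partial_s\gamma$ and $Y=\partial_t\gamma$. Then $X$ is horizontal, $\nabla_sX=0$, and $\nabla_sY=\nabla_tX+T(X,Y)$ by the definition of torsion. So \eqref{conn} gives
\[
D_sY=\nabla_tX+\frac1\ve J_YX,
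\]
which vanishes at the origin by the choice of $e$. At a zero of a vector field all connections give the same derivative. Hence, at the origin,
\[
D_s^2Y=\nabla_s\Big(\nabla_tX+\frac1\ve J_YX\Big)
=R(v,y)v+\frac1\ve(\nabla_vJ)_yv+\frac1\ve J_{\nabla_sY}v .
\]
In the last term only the vertical part of $\nabla_sY$ matters, and it is $T(v,y)$ because $\nabla_tX$ is horizontal. Finally, Leibniz's rule and $D_sY=0$ give, at the origin,
\[
\partial_t\partial_s^2(f\circ\gamma)=\partial_s^2\big(df(Y)\big)=(D_s^2df)(y)+df(D_s^2Y).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $y\in T_x\M$, let $c$ be a curve with $c'(0)=y$, and let $v_1,\dots,v_n$ be an orthonormal basis of $\Ho_x$. Define $e_i(t)$ as the $\nabla$-parallel transport along $c$ of $e^{-tJ_y/\ve}v_i$. Since $J_y$ is skew-symmetric, the $e_i(t)$ form an orthonormal basis of $\Ho_{c(t)}$, and so $Lf(c(t))=\sum_i\nabla^2_{e_i(t),e_i(t)}f$. We apply Lemma \ref{variation} to each $e_i$ and add the results. With $\eta=df$, Lemma \ref{bott} and the definition of $J$ give
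\begin{align*}
\sum_i\langle R(v_i,y)v_i,\eta\rangle&=-\langle\Ric\eta,y\rangle,\\
\sum_i\langle(\nabla_{v_i}J)_yv_i,\eta\rangle&=\sum_i\langle y,(\nabla_{v_i}T)(v_i,\eta)\rangle=\langle\delta_\Ho T(\eta),y\rangle,\\
\sum_i\langle J_{T(v_i,y)}v_i,\eta\rangle&=\sum_{i,\ell}\langle J_{Z_\ell}v_i,y\rangle\langle J_{Z_\ell}v_i,\eta\rangle=-\langle\mathbf J^2\eta,y\rangle .
\end{align*}
Therefore $dLf=\sum_iD^2_{v_i,v_i}\eta-\mathcal R_\ve\eta$, which is \eqref{W} by Lemma \ref{rough}.

Identity \eqref{Beq} is the last formula of Lemma \ref{rough}, and holds for every one-form. For \eqref{Bineq}, note that the definition of torsion gives
\begin{equation}\label{hess}
(\nabla_Adf)(B)+df(T(A,B))=(\nabla_Bdf)(A).
\end{equation}
By \eqref{conn} and \eqref{hess}, the matrix $a_{ij}=(D_{v_i}\eta)(v_j)$ equals $(\nabla_{v_j}\eta)(v_i)$. Its trace is thus $Lf$, and its skew-symmetric part is $\frac12\eta(T(v_i,v_j))=\frac12\langle J_\eta v_i,v_j\rangle$. Scalar matrices are orthogonal to skew-symmetric ones, so
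\[
\|D_\Ho\eta\|_\ve^2\ge\sum_{i,j}a_{ij}^2\ge\frac1n(Lf)^2+\frac14\sum_{i,j}\langle J_\eta v_i,v_j\rangle^2
=\frac1n(Lf)^2-\frac14\Tr(J_\eta^2).\qedhere
\]
\end{proof}

\begin{remark}\label{sign}
The definition of $\delta_\Ho T$ displayed in \cite[Section 2]{BKW} has a minus sign, but the expression for $\delta_\Ho T$ used in the proof there (\cite[Lemma 3.2]{BKW}) agrees with our sign, as does the definition in \cite{BY}. This sign is forced by \eqref{W}. Indeed, consider $\mathbb R^3$ with the orthonormal frame $X_1=\partial_{x_1}$, $X_2=\partial_{x_2}+b(x_1)\partial_z$, $Z=\partial_z$, and let $f=x_2$. Then $Lf=0$, $\Ric=0$, $df=X_2$, and
\[
-D_\Ho^*D_\Ho df=\tfrac1\ve\big(b''Z-b'^2X_2\big),\qquad \mathbf J^2df=-b'^2X_2 .
\]
So \eqref{W} requires $\delta_\Ho T(X_2)=-b''Z$, which is $(\nabla_{X_1}T)(X_1,X_2)$. The sign is irrelevant for Yang-Mills foliations.
\end{remark}

For use in the next two sections, we restate the theorem in the notation of \cite{BG}. Put
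\[
\Gamma(f,h)=\langle df,dh\rangle_\Ho,\qquad \Gamma^\V(f,h)=\langle df,dh\rangle_\V,
\]
write $\Gamma(f)=\Gamma(f,f)$ and $\Gamma^\V(f)=\Gamma^\V(f,f)$, and let
\[
\Gamma_2(f)=\tfrac12L\Gamma(f)-\Gamma(f,Lf),\qquad \Gamma_2^\V(f)=\tfrac12L\Gamma^\V(f)-\Gamma^\V(f,Lf).
\]
By \eqref{W}, the left side of \eqref{Beq} is $\Gamma_2(f)+\ve\Gamma_2^\V(f)$. Hence
\begin{equation}\label{gamma}
\Gamma_2(f)+\ve\Gamma_2^\V(f)\ge\frac1n(Lf)^2-\frac14\Tr(J_{df}^2)+\langle\mathcal R_\ve df,df\rangle_\ve .
\end{equation}
At each point the right side stays bounded as $\ve\to\infty$, by \eqref{Rform}. Consequently
\begin{equation}\label{vert}
\Gamma_2^\V(f)\ge0 .
\end{equation}

\section{Gradient bound and stochastic completeness}

In this section $g$ is complete and $\Ho$ is bracket generating. Let $\Delta$ be the Laplace-Beltrami operator, and let $(\cdot,\cdot)$ and $\|\cdot\|_2$ be the inner product and norm of $L^2(\mu)$. We use the following classical facts, none of which involves curvature; see \cite{Strichartz} and \cite[Section 1]{Levico}.
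\begin{itemize}
\item There are functions $h_j\in C_0^\infty(\M)$ with $0\le h_j\uparrow1$ and $\|dh_j\|_\infty\to0$. The operators $L$ and $\Delta$ are essentially self-adjoint on $C_0^\infty(\M)$, and we keep the same letters for their closures.
\item The semigroup $P_t=e^{tL}$ is symmetric, preserves positivity and contracts every $L^p(\mu)$.
\item H\"ormander's subelliptic estimates embed $\bigcap_j\Dom(L^j)$ continuously in $C^\infty(\M)$. In particular, for $f\in C_0^\infty(\M)$, the function $P_tf(x)$ is smooth on $[0,\infty)\times\M$.
\end{itemize}
The spectral theorem controls only the horizontal derivatives of $P_tf$. To control all of them we combine \eqref{vert} with the Yosida approximation, a device from the perturbation theory of Kato and Okazawa \cite{Okazawa}.

\begin{lemma}\label{H1}
For $f\in C_0^\infty(\M)$ and $t\ge0$, we have $\int_\M\|dP_tf\|^2d\mu\le\int_\M\|df\|^2d\mu$.
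\end{lemma}

\begin{proof}
For $w\in C_0^\infty(\M)$, integration by parts and \eqref{vert} give
\[
(Lw,\Delta w)=\|Lw\|_2^2+\int_\M\Gamma_2^\V(w)\,d\mu\ge\|Lw\|_2^2 .
\]
Thus $\|Lw\|_2\le\|\Delta w\|_2$. Taking closures, $\Dom(\Delta)\subset\Dom(L)$ and $(Lw,\Delta w)\ge0$ on $\Dom(\Delta)$.

For $r>0$, the operator $B_r=-\Delta(1-r\Delta)^{-1}$ is bounded and self-adjoint. Let $u\in\Dom(L)$ and $w=(1-r\Delta)^{-1}u$. Then $u=w+rB_ru$, so $B_ru\in\Dom(L)$ and
\[
(Lu,B_ru)=-(Lw,\Delta w)+r(LB_ru,B_ru)\le0 .
\]
It follows that $t\mapsto(P_tf,B_rP_tf)$ is nonincreasing. Now let $r\downarrow0$. By the spectral theorem, $(u,B_ru)$ increases to $\int_\M\|du\|^2d\mu$ if $u$ is in the form domain of $\Delta$, and to $+\infty$ otherwise. The lemma follows.
\end{proof}

\begin{theorem}\label{complete}
Suppose that, for some $\ve>0$ and $k\in\mathbb R$, every one-form satisfies $\langle\mathcal R_\ve\eta,\eta\rangle_\ve\ge-k\|\eta\|_\ve^2$. Then, for $f\in C_0^\infty(\M)$ and $t\ge0$,
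\begin{equation}\label{grad}
\|dP_tf\|_\ve\le e^{kt}P_t\|df\|_\ve ,
\end{equation}
and $P_t1=1$.
\end{theorem}

If the foliation is Yang-Mills, and $\Ric\ge-K$ and $-\mathbf J^2\le\kappa$ on $\Ho$ with $K,\kappa\ge0$, then by \eqref{Rform} the hypothesis holds for every $\ve$ with $k=K+\kappa/\ve$. This case is \cite[Theorem 4.2]{BKW}. The proof below follows the usual Riemannian scheme: Kato's inequality, an $L^2$ maximum principle, and Bakry's criterion \cite{Bakry}. Compare \cite[Section 2]{Levico}.

\begin{proof}
Let $\eta_t=e^{-kt}dP_tf$ and $\phi_t=(\|\eta_t\|_\ve^2+a^2)^{1/2}$, where $a>0$. By \eqref{W}, $\partial_t\eta=\square_\ve\eta-k\eta$. So \eqref{Beq} gives
\[
\phi\,(L-\partial_t)\phi+\Gamma(\phi)=\tfrac12(L-\partial_t)\|\eta\|_\ve^2\ge\|D_\Ho\eta\|_\ve^2 .
\]
Since $\phi\,X_i\phi=\langle D_{X_i}\eta,\eta\rangle_\ve$, we have $\Gamma(\phi)\le\|D_\Ho\eta\|_\ve^2$, and therefore $\partial_t\phi\le L\phi$.

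The function $\phi_0-a$ is smooth, nonnegative and compactly supported. Put
\[
\psi_t=\phi_t-a-P_t(\phi_0-a).
\]
Then $\partial_t\psi\le L\psi$, $\psi_0=0$ and $\psi_t^+\le\|\eta_t\|_\ve$. By Lemma \ref{H1}, $\|\psi_t^+\|_2$ is bounded on bounded time intervals. For $h\in C_0^\infty(\M)$,
\begin{align*}
\frac d{dt}\int_\M h^2(\psi^+)^2d\mu&\le2\int_\M h^2\psi^+L\psi\,d\mu\\
&=-2\int_\M h^2\Gamma(\psi^+)\,d\mu-4\int_\M h\psi^+\Gamma(h,\psi^+)\,d\mu
\le2\int_\M\Gamma(h)(\psi^+)^2d\mu .
\end{align*}
Integrating in time, taking $h=h_j$ and letting $j\to\infty$, we find $\psi^+=0$. Thus
\[
\phi_t-a\le P_t(\phi_0-a)\le P_t\|df\|_\ve,
\]
and \eqref{grad} follows as $a\to0$.

Finally, \eqref{grad} and the contraction property in $L^1(\mu)$ give
\[
|(h_j,P_tf-f)|=\Big|\int_0^t\!\int_\M\Gamma(h_j,P_sf)\,d\mu\,ds\Big|
\le\|dh_j\|_\infty\int_0^te^{ks}ds\int_\M\|df\|_\ve\,d\mu .
\]
Letting $j\to\infty$, we get $\int_\M P_tf\,d\mu=\int_\M f\,d\mu$ for all $f\in C_0^\infty(\M)$. By symmetry, $P_t1=1$.
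\end{proof}

\section{Curvature dimension inequality and its consequences}

Assume now that the foliation is Yang-Mills, and that there are constants $\rho_1\in\mathbb R$ and $\kappa,\rho_2>0$ such that, for all $X\in\Ho$ and $Z\in\V$,
\[
\langle\Ric X,X\rangle\ge\rho_1\|X\|^2,\qquad
-\langle\mathbf J^2X,X\rangle\le\kappa\|X\|^2,\qquad
-\frac14\Tr(J_Z^2)\ge\rho_2\|Z\|^2 .
\]

\begin{theorem}[{\cite[Theorem 5.1]{BKW}}]\label{CD}
For all $f\in C^\infty(\M)$ and $\ve>0$,
\[
\Gamma_2(f)+\ve\Gamma_2^\V(f)\ge\frac1n(Lf)^2+\Big(\rho_1-\frac\kappa\ve\Big)\Gamma(f)+\rho_2\Gamma^\V(f),
\]
and $\Gamma(f,\Gamma^\V(f))=\Gamma^\V(f,\Gamma(f))$.
\end{theorem}

\begin{proof}
For the inequality, insert the three bounds in \eqref{gamma} and use \eqref{Rform}. For the identity, let $W$ and $U$ be the horizontal and vertical parts of the gradient of $f$. Since $\nabla$ preserves $g$, $\Ho$ and $\V$, the two sides are $2(\nabla_Wdf)(U)$ and $2(\nabla_Udf)(W)$. They are equal by \eqref{hess}, because $T(W,U)=0$.
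\end{proof}

The bound involving $\rho_2$ forces $\Ho$ to be bracket generating, so Theorem \ref{complete} applies as soon as $g$ is complete. Theorems \ref{complete} and \ref{CD} are the two inputs with which \cite{BKW} invokes the general theory of the inequality $\mathrm{CD}(\rho_1,\rho_2,\kappa,n)$. The applications listed there therefore follow as before: the Li-Yau inequalities \cite{BG}, the two-sided Gaussian bounds for the heat kernel when $\rho_1\ge0$ \cite{BBG}, and the compactness of $\M$ when $\rho_1>0$ \cite{BG}. We do not reprove that general theory, and none of it was used above.

\end{document}
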